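# Local sum rules for the $O(1)$ loop model and the exact denominators of its connection probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the multi-parameter sum rule of Di Francesco and Zinn-Justin to partial sums of the groundstate vector with arbitrary prescribed connections among $2k$ consecutive points. We deduce that on a cylinder of perimeter $2n$ the probability of any such event is $2^{-k^2}$ times an integer polynomial in ratios of alternating sign matrix numbers. It is an even rational function of $n$, for which we find the optimal common denominator. Its half-plane limit is an integer multiple of $2^{-k(2k+1)}$. For $k$ nested arches the multiple is odd, as conjectured by Akyazi-Zavadski, Berestycki and Chhita.

## 1. Introduction

In the dense $O(1)$ loop model on a semi-infinite cylinder of perimeter $2n$, the loops pair the boundary points into a random link pattern. Batchelor, de Gier and Nienhuis [1] observed that the probabilities of these patterns have as common denominator the number
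$$A_n=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!}$$
of alternating sign matrices. Di Francesco and Zinn-Justin [2] proved the corresponding sum rule by identifying the sum of the components of the inhomogeneous groundstate with a six-vertex partition function. Cantini and Sportiello [3] later proved the Razumov–Stroganov conjecture, by which each homogeneous component counts fully packed loop configurations.

Between the total sum and the single components lie the probabilities $P_n(\alpha)$ that the connections among $2k$ consecutive points form a given pattern $\alpha$. The first formulae were guessed in [4, 5], and the case $k=1$ was settled by Fonseca and Zinn-Justin [6]. Romik [7] treated further small cases. For complete matchings $\alpha$, he conjectured that $P_n(\alpha)$ is an even rational function of $n$ with a prescribed denominator and dyadic coefficients, and that the half-plane probability $P_\infty(\alpha)$ is dyadic.

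Recently, Akyazi-Zavadski, Berestycki and Chhita [8] proved rationality for the pattern $\rho_k$ of $k$ nested arches when $n>k$. They conjectured that their formula extends to $n=k$, and that $P_\infty(\rho_k)$ has denominator exactly $2^{k(2k+1)}$. They also report that Romik has obtained a solution of his own conjectures, to appear. We have not seen it, and claim no priority for those qualitative statements.

Our purpose is to establish a multi-parameter sum rule for every $\alpha$ (Theorem 1), and to extract from it the sharp arithmetic form of the probabilities (Theorems 2 and 3). Put
$$b_j=\frac{3(9j^2-1)}{4j^2-1},$$
which equals $4A_{j-1}A_{j+1}/A_j^2$ for $j\ge1$. We show that for all $n\ge k$
$$P_n(\alpha)=\frac{\mathcal P_\alpha(b_{n-k+1},\dots,b_{n+k-1})}{2^{k^2}}=\frac{Q_\alpha(n)}{2^{k^2}\prod_{j=1}^k\big(4n^2-(2j-1)^2\big)^{k+1-j}},\tag{1.1}$$
where $\mathcal P_\alpha$ and $Q_\alpha$ are polynomials with integer coefficients. For $\alpha=\rho_k$, no factor of the last denominator cancels, not even a factor 2. The conjectures of [7, 8] recalled above follow.

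Several ingredients come from earlier work. Correlations were characterized by symmetry and recursion in [9], and overlaps with a boundary state were used for the boundary emptiness probability in [10]. We use a standard Temperley–Lieb solution of the reflection equation [11, 4], and Stroganov's three-term relation [12]. Our anticommuting operators are similar in spirit to the fermions of [13].

Sect. 2 rewrites the six-vertex partition function in convenient variables. Sect. 3 defines the partial sums and proves the sum rule. Sect. 4 takes the homogeneous limit, and Sect. 5 concludes. Appendix A displays the cases $k=1,2$, and Appendix B bounds the powers of 2.

## 2. The six-vertex partition function

Let $q=e^{2i\pi/3}$ and $\epsilon=q-q^{-1}$. We write each spectral parameter as $z=(1+\epsilon y)/(1-\epsilon y)$, so that the homogeneous point is $y=0$. The map $z\mapsto1/z$ becomes $y\mapsto-y$, and $z\mapsto q^2z$ becomes
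$$y\mapsto y'=\frac{y-1}{1+3y},\qquad y''=\frac{1+y}{1-3y},\qquad y'''=y,\qquad(-y)'=-y''.$$
A prime always refers to this map. Set
$$B=1-9y^2,\qquad w=\frac{y(1-y^2)}B,\qquad s=w^2 .$$
Since $(1\pm\epsilon y)^3=B(1\pm3\epsilon w)$, we have $w(y')=w(y)$. Define
$$f_{2i}=s^i,\qquad f_{2i+1}=s^iyw,\qquad D(y_1,\dots,y_N)=\det\big(f_{j-1}(y_i)\big)_{1\le i,j\le N}.$$
The $f_j$ are even. Near $y=0$ they belong to $\mathbb Z[[s]]$, because $w\in y+y^3\mathbb Z[[y^2]]$.

For a list $Y$ of $N$ variables and any linear combination $f$ of the $f_j$, we have
$$D(Y,y)/f_N(y)\to D(Y)\quad\text{as }y\to1/3,\tag{2.1}$$
$$D(Y,y,y')=w(y)(y'-y)\prod_{\eta\in Y}\big(s(\eta)-s(y)\big)\,D(Y),\tag{2.2}$$
$$(y'-y'')f(y)+(y''-y)f(y')+(y-y')f(y'')=0.\tag{2.3}$$
The first holds because $f_j$ has a pole of order $j$ at $1/3$. The second follows from the column operations $f_j\to f_j-s(y)f_{j-2}$, and also holds with $y''$ in place of $y'$. The third holds because $f$ is affine in $y$ at fixed $w$.

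Write $\Delta(y)=\prod_{i<j}(y_j-y_i)$. The domain wall partition function at this value of $q$ is the Schur function $\det[1,z,z^3,z^4,\dots,z^{3n-2}]/\Delta(z)$ in $2n$ variables [12, 14]. Let $Z_n$ be its product with $3^{-n(n-1)/2}\prod_i(1-\epsilon y_i)^{n-1}$, so that $Z_n(0)=A_n$. Then
$$Z_n=\frac{\prod_iB(y_i)^{n-1}}{2^{n(n-1)}\Delta(y)}\det\Big[f_0,\frac{f_1}w,f_1,\frac{f_2}w,\dots,f_{n-1},\frac{f_n}w\Big].\tag{2.4}$$
Indeed, change basis from $1\mp\epsilon y$ to $1,y$, and from $1\mp3\epsilon w$ to $1,w$. This produces $\det[1,y,w,yw,\dots]$ with the constant
$$3^{-n(n-1)/2}(2\epsilon)^{n-n(2n-1)}(6\epsilon)^{n(n-1)}=(-4)^{-n(n-1)/2}.$$
Exchanging the columns $w^i$ and $yw^i$ for odd $i$ absorbs the sign.

From now on $n=k+r$, and the parameters are
$$(x_1,\dots,x_{2k},u_1,-u_1,\dots,u_r,-u_r).\tag{2.5}$$
Define
$$\Pi_r=2^{n(n-1)}\Delta(u^2)^2\prod_iB(x_i)^{1-n}\prod_j\Big(u_jw(u_j)B(u_j)^{2-2n}\prod_i(u_j^2-x_i^2)\Big).$$
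The columns of (2.4) are alternately even and odd. Take the half-sum and half-difference of the rows $\pm u_j$, and expand by Laplace's rule. The row of $D$ at $y=0$ is $(1,0,\dots,0)$, so we obtain
$$\Pi_rZ_n=\sum_{S\subset\{1,\dots,2k\},\,|S|=k}\pm\frac{D(x_S,u)\,D(0,x_{S^c},u)}{\Delta(x)\prod_{i\in S^c}w(x_i)},\tag{2.6}$$
with signs independent of $r$. For $k=0$ the right side is $D(u)D(0,u)$.

## 3. Inhomogeneous $O(1)$ loop model

### 3.1. Groundstate vector and partial sums

Let $e_i$ be the Temperley–Lieb generators, acting on link patterns with loop weight 1. Let $\varphi_i$ insert a little arch $(i,i+1)$. Put
$$[y_1,y_2]=1-y_1+y_2+3y_1y_2,\qquad\check R_i(y_1,y_2)=\frac{[y_1,y_2]+2(y_1-y_2)e_i}{[y_2,y_1]}.$$
Note that $[y,y']=0$, that $[\eta,y]=(1-3y)(y''-\eta)$, and that $\check R_i(-y_2,-y_1)=\check R_i(y_1,y_2)$.

We use the following results of [2], transcribed in our variables. The groundstate vector $\psi_n(y_1,\dots,y_{2n})$ is cyclically covariant. It is polynomial of degree at most $n-1$ in each variable, and its components sum to $Z_n$. Moreover,
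$$\psi_n(\dots,y_i,y_{i+1},\dots)=\check R_i(y_i,y_{i+1})\,\psi_n(\dots,y_{i+1},y_i,\dots),\tag{3.1}$$
$$\psi_n(\dots,y,y',\dots)=\Big(\frac2{1+3y}\Big)^{n-1}\prod_{\eta\in Y}[\eta,y]\ \varphi_i\psi_{n-1}(Y),\tag{3.2}$$
$$\psi_{n,\rho_n}=\prod_{i<j\le n}[y_i,y_j]\prod_{n<i<j}[y_i,y_j].\tag{3.3}$$
In (3.2), $y$ occupies position $i$, and $Y$ lists the other $2n-2$ parameters.

We call the first $2k$ points the *window*. A link pattern induces a *partial pattern* $\alpha$ on the window, in which points with a partner outside are left unmatched.

Define two operations that remove a pair of adjacent points: $\mathsf c$ joins the two strands ending there, and $\mathsf o$ leaves them dangling. Curves touching no remaining point are erased, with weight 1. Set
$$K(u)=(1-\beta)\,\mathsf c+\beta\,\mathsf o,\qquad\beta=\beta(u)=\frac{1+3u}{1+u}.$$
Evaluate $\psi_n$ at (2.5) and apply $K(u_j)$ to each pair $(u_j,-u_j)$. We denote the coefficient of $\alpha$ in the result by $\Phi_{\alpha,r}(x;u)$.

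Since $K(0)=\mathsf o$, the value $\Phi_{\alpha,r}(x;0)$ is the sum of the components that induce $\alpha$. In particular,
$$\Phi_{\alpha,r}(0;0)=A_nP_n(\alpha).$$
Since $K$ preserves the sum of components, $\sum_\alpha\Phi_{\alpha,r}=Z_n$.

### 3.2. Symmetry and recursion

**Lemma 1.** *Each $g_r=\Phi_{\alpha,r}$ is a symmetric polynomial in $u_1^2,\dots,u_r^2$, of degree at most $n-1$ in each. It satisfies*
$$g_r\big|_{u_r=1/3}=(16/9)^{n-1}g_{r-1},\tag{3.4}$$
$$g_r\big|_{u_{r-1}=v,\,u_r=v'}=C_n(v)\prod_i(v''^2-x_i^2)\prod_{j\le r-2}(v''^2-u_j^2)^2\,g_{r-2},\tag{3.5}$$
*where $C_n$ is a nonzero rational function depending only on $n$.*

We have $\mathsf c\,e=\mathsf o\,e=\mathsf c$, and $\beta(u)[u,-u]=1-9u^2$ is even. Hence $K(u)\check R(u,-u)=K(-u)$, and $g_r$ is even in each $u_j$ by (3.1). It has no pole at $u_j=1$, and therefore none at $u_j=-1$. The degree bound follows because $K$ is bounded at infinity.

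For the symmetry, use (3.1) to bring both $(u_1,-u_1,u_2,-u_2)$ and $(u_2,-u_2,u_1,-u_1)$ to the order $(u_2,u_1,-u_1,-u_2)$. It then suffices to check the reflection equation
$$\big(K(u_1)\otimes K(u_2)\big)\check R_2(-u_1,u_2)\check R_1(u_1,u_2)=\big(K(u_2)\otimes K(u_1)\big)\check R_2(-u_1,u_2)\check R_3(u_1,u_2).$$
The right side is the mirror image of the left. Of the six diagrams on the left, only $\mathsf c\otimes\mathsf o$ and $\mathsf o\otimes\mathsf c$ are not mirror symmetric. Put $\beta_i=\beta(u_i)$ and $\zeta=1-(1-\beta_1)(1-\beta_2)$. Their coefficients agree when
$$[u_1,u_2][-u_1,u_2](\beta_1-\beta_2)=2(u_1-u_2)\big([-u_1,u_2]\beta_2-2(u_1+u_2)\zeta\big).$$
Now
$$\beta_1-\beta_2=\frac{2(u_1-u_2)}{(1+u_1)(1+u_2)},\qquad\zeta=\frac{[-u_1,u_2]}{(1+u_1)(1+u_2)}.$$
So the condition reduces to the identity $[u_1,u_2]=(1+u_1)(1+3u_2)-2(u_1+u_2)$.

Eq. (3.4) is (3.2) at $y=1/3$, where $y'=-1/3$ and $[\eta,y]=4/3$.

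For (3.5), take the last four parameters to be $(-v,v,v',-v')$. By (3.2), the middle two are joined by an arch. On this arch $K\otimes K$ reduces to $(1-\zeta)\mathsf c+\zeta\mathsf o$, and here $\zeta=0$. As $\mathsf c\check R=\mathsf c$, we may reorder the remaining pair as $(-v',-v)$ and apply (3.2) again. The two applications give the factors $v''-\eta$ and $-v''-\eta$ for each other parameter $\eta$, together with a nonzero function of $v$. ∎

Let $\mathcal H(x)$ be the vector space of sequences $(g_r)_{r\ge0}$ with the properties listed in Lemma 1. Its scalars are the rational functions of $x$, and the $x_i$ may be indeterminates or specialized. It contains $Z=(Z_{k+r})_{r\ge0}$.

**Lemma 2.** *We have $\dim\mathcal H(x)\le2^k$. An element is determined by $g_0,\dots,g_k$.*

Suppose that $g_0=\dots=g_{r-1}=0$. Then $g_r$ is divisible by
$$\prod_j(1-9u_j^2)\prod_{i<j}\prod_{\pm,\pm}[\pm u_i,\pm u_j],$$
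which has degree $2r-1$ in each $u_j^2$. The quotient is symmetric, of degree at most $k-r$ in each $u_j^2$. Such polynomials form a space of dimension $\binom kr$, and we sum over $r$. ∎

### 3.3. Products of determinants

Introduce one more variable $x_0$, and put $s_i=s(x_i)$. For $S\subset\{0,\dots,2k\}$ with complement $\bar S$, consider the sequence, indexed by $r$,
$$M_S=M_{\bar S}=\frac{D(x_S,u)}{\Delta(s_S)}\cdot\frac{D(x_{\bar S},u)}{\Delta(s_{\bar S})}.$$
Its terms are power series in $s_0,\dots,s_{2k}$.

**Lemma 3.** *For $x_0=0$, the sequence $M_S/\Pi$ lies in $\mathcal H(x)$.*

For $j<N$, the polynomial $B^{N-1}f_j$ has degree at most $3N-2$. The sizes of the two determinants add up to $2n+1$. Hence $B(u_j)^{2n-1}M_S$ is an even polynomial in $u_j$ of degree at most $6n-2$.

By coincidence of rows, it is divisible by
$$u_j^2(1-u_j^2)\prod_{i\ge1}(u_j^2-x_i^2)\prod_{l\ne j}(u_j^2-u_l^2)^2,$$
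which has degree $4n$. This gives polynomiality and the degree bound. Symmetry is clear.

By (2.1) and (2.2), the $M_S/\Pi$ obey recursions of the shape (3.4) and (3.5), with factors independent of $S$. For (2.1), this uses that the two sizes have opposite parity. By (2.6), $Z$ obeys the same recursions, so the factors are those of Lemma 1. ∎

For a sequence $G$ of even symmetric functions, define
$$(\Gamma(y)G)_r(u)=\frac1{w(y)\prod_j(s(u_j)-s(y))}\left(\frac{(y-y'')\,G_{r+1}(y',u)}{(y'-y)(y'-y'')}+(y'\leftrightarrow y'')\right).\tag{3.6}$$
The bracket is odd in $y$. If $G$ has poles only where some $B(u_j)$ vanishes, we may therefore expand $\Gamma(y)G=\sum_{l\ge0}s(y)^l\,\Gamma_lG$.

These operators act on $g$ through $G=\Pi g$. Using
$$B(u)^2\big(s(u)-s(y)\big)=(u^2-y^2)(u^2-y'^2)(u^2-y''^2),$$
we find
$$(\Gamma(y)g)_r=\frac{4^n\,y'(y-y'')}{(y'-y)(y'-y'')B(y')^{2n}}\prod_{i=1}^{2k}\frac{y'^2-x_i^2}{B(x_i)}\prod_j\frac{u_j^2-y'^2}{(u_j^2-y^2)(u_j^2-y''^2)}\;g_{r+1}(y',u)+(y'\leftrightarrow y'').\tag{3.7}$$

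**Lemma 4.** *For $i\notin S$,*
$$\Gamma(x_i)M_S=\prod_{l\in S}(s_l-s_i)\,M_{S\cup\{i\}}.\tag{3.8}$$
*On the span of the $M_S$, the $\Gamma(x_i)$ anticommute with one another, and $\Gamma(x_i)^2=p_i:=\prod_{l\ne i}(s_i-s_l)$.*

Insert $x_i'$ in the second factor of $M_S$. By (2.2), it becomes the factor attached to $\bar S\setminus\{i\}$, multiplied by
$$(-1)^{|\bar S|-1}w(x_i)(x_i'-x_i)\prod_j(s(u_j)-s_i).$$
The same holds for $x_i''$. By (2.3), the two terms of (3.6) then combine to turn the first factor into $D(x_S,x_i,u)/\Delta(s_S)$. Since $|\bar S|-1\equiv|S|\pmod2$, this is (3.8). The remaining assertions follow by applying (3.8) twice and using $M_S=M_{\bar S}$. ∎

### 3.4. The local sum rule

**Theorem 1.** *For every partial pattern $\alpha$ on $2k$ points there are rational functions $c_{\alpha,S}(x)$, independent of $r$ and $u$, such that for all $r\ge0$*
$$\Phi_{\alpha,r}(x;u)=\frac1{\Pi_r}\sum_{S\subset\{1,\dots,2k\}}c_{\alpha,S}(x)\,D(x_S,u)\,D(0,x_{S^c},u).\tag{3.9}$$
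*Any coefficients for which (3.9) holds for $r\le k$ work for all $r$. The space $\mathcal H(x)$ has dimension $2^k$, both for generic $x$ and for $x=0$.*

Let $h_j$ denote the complete symmetric polynomials in $s_0,\dots,s_{2k}$. For $0\le l\le2k$, put
$$\gamma_l=\sum_i\frac{s_i^{2k-l}}{p_i}\,\Gamma(x_i)=\sum_{j\ge l}h_{j-l}\,\Gamma_j .$$
By Lemma 4, $\gamma_l\gamma_m+\gamma_m\gamma_l=2h_{2k-l-m}$.

Apply a word in the $\gamma_l$ to $M_\emptyset$. By the first expression, the result is a combination of the $M_S$ whose denominators are products of differences $s_i-s_j$. By the second, it is a power series in the $s_i$. Its constant term is the same word in the $\Gamma_l$, applied to the constant term of $M_\emptyset$.

Set $x_0=0$ and divide by $\Pi$. Lemma 3 gives an element of $\mathcal H(x)$. This element is regular at $x=0$: after clearing the $B(u_j)$, we divide by a polynomial in $u$ whose leading coefficient is invertible at $x=0$. Its value there lies in $\mathcal H(0)$.

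Let $E_\emptyset\in\mathcal H(0)$ be the value obtained from $M_\emptyset$. For $U=\{l_1<\dots<l_a\}\subset\Omega:=\{0,\dots,k-1\}$, put
$$\Gamma_U=\Gamma_{l_1}\cdots\Gamma_{l_a},\qquad E_U=\Gamma_UE_\emptyset .$$
For $l,m\in\Omega$, the polynomial $h_{2k-l-m}$ has no constant term. So $\Gamma_0,\dots,\Gamma_{k-1}$ act on the $E_U$ as generators of an exterior algebra.

We may therefore compute $E_U$ from the antisymmetrized product of the $\gamma_l$. By (3.8),
$$\Pi E_U=\pm\,\text{constant term of}\ \sum_{|S|=a}\frac{\sigma_\lambda(s_S)\,M_S}{\prod_{i\in S,\,j\in\bar S}(s_i-s_j)}.\tag{3.10}$$
Here $\sigma_\lambda$ is the Schur polynomial with $\lambda_i+a-i=2k-l_i$.

For $U=\Omega$ we have $\sigma_\lambda=\prod_{i\in S}s_i^{k+1}$. The coefficients of the $M_S$ in (3.10) then have degree 0 and sum 1. So $\pm\Pi E_\Omega$ is the constant term of a single $M_S$ with $|S|=k$. That constant term is $\Pi Z$, as one sees by sending $k$ of the variables $u_j$ to 0 in the empty-window case of (2.6). Thus
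$$E_\Omega=\pm Z.\tag{3.11}$$

Suppose that $\sum c_UE_U=0$ nontrivially, and choose $U$ minimal with $c_U\ne0$. Applying $\Gamma_{\Omega\setminus U}$ gives $c_UZ=0$, a contradiction. By Lemma 2, the $E_U$ form a basis of $\mathcal H(0)$.

The elements of $\mathcal H(x)$ that specialize to them are independent too. Hence the $M_S/\Pi$ span $\mathcal H(x)$ for generic $x$, and Lemmas 1 and 2 finish the proof. ∎

The total sum rule of [2], in the form (2.6), corresponds to summing (3.9) over $\alpha$.

## 4. Homogeneous limit and applications

### 4.1. Evaluation of the basis

For $g\in\mathcal H(0)$ and $n\ge k$, put $\theta_n(g)=g_{n-k}(0)$.

**Lemma 5.** *We have $\theta_n(E_U)\in\mathbb Z[1/2]$, and*
$$\theta_n(E_U)=A_n\,\mathcal E_U(b_{n-k+1},\dots,b_{n+k-1}),$$
*where $\mathcal E_U$ is an integer polynomial independent of $n$. Moreover:*

*(i) $\mathcal E_U$ is homogeneous of degree $k(k+1)/2-\sum_{l\in U}(k-l)$;*

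*(ii) it is invariant under $b_{n+j}\leftrightarrow b_{n-j}$;*

*(iii) as a function of $n$, its only poles are at $\pm(c-\frac12)$ for $1\le c\le k$, with order at most $k+1-c$.*

We use Gauss's continued fraction. For $j\in\mathbb Z$, let
$$F_j=\sum_{l\ge0}\frac{(j+1/3)_{2l}}{l!\,(j+1/2)_l}\Big(-\frac{27s}4\Big)^l.\tag{4.1}$$
Comparison of coefficients gives
$$F_{j-1}=F_j+b_j\,s\,F_{j+1}.\tag{4.2}$$
The binomial theorem gives $F_0\mp\epsilon wF_1=(1\pm3\epsilon w)^{-1/3}=B^{1/3}/(1\pm\epsilon y)$. Hence $sF_1/F_0=yw=f_1$.

By induction, $\kappa_js^jF_j/F_0$ equals $f_j$ plus a combination of $f_0,\dots,f_{j-1}$, where $\kappa_0=\kappa_1=1$ and $\kappa_{j+1}=b_j\kappa_{j-1}$. Put $\tau_N=\prod_{j<N}\kappa_j$.

In $N$ variables, $D/\Delta(s)$ is an integer power series in the corresponding values of $s$. Setting all of these to zero except $V=(v_1,\dots,v_a)$, we obtain $\tau_NT_N(V)/\prod_lF_0(v_l)$, where
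$$T_N(V)=\frac{\det\big(v_l^{a-i}F_{N-i}(v_l)\big)}{\det(v_l^{a-i})}=\sum_\mu T_{N,\mu}\,\sigma_\mu(V),\qquad T_{N,\mu}=\det\big([s^{\mu_j-j+i}]F_{N-i}\big).$$

Write $a=|U|=k-d$ and $\bar a=k+1+d$. For a series $X$ symmetric in each of $V=s_S$ and $\bar V=s_{\bar S}$, let $\langle X\rangle$ be the constant term of
$$\sum_{|S|=a}\frac{X}{\prod_{i\in S,\,j\in\bar S}(s_i-s_j)}.$$
This is an integer if $X$ has integer coefficients. It depends only on the part of $X$ of degree $a\bar a$. It vanishes on the ideal generated by the symmetric polynomials in $V\cup\bar V$ without constant term.

The quotient by this ideal is the cohomology ring of a Grassmannian [15, §9.4]. In it, $\sigma_\nu(\bar V)=(-1)^{|\nu|}\sigma_{\nu^T}(V)$. Also, $\sigma_\mu(V)\sigma_{\nu^T}(V)=0$ unless $\mu$ and the half-turn rotation of $\nu^T$ fit without overlap in opposite corners of the $a\times\bar a$ rectangle.

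At $x=0$ and $u\to0$ we have $\Pi_r\sim2^{n(n-1)}\Delta(s(u))^2\prod_js(u_j)^{2k+1}$. So (3.10) shows that $2^{n(n-1)}\theta_n(E_U)$ is an integer, equal to
$$\pm\tau_{n-d}\tau_{n+1+d}\,\big\langle\sigma_\lambda(V)\,T_{n-d}(V)\,T_{n+1+d}(\bar V)\big\rangle,$$
with a sign independent of $n$. Dividing by the case $U=\Omega$ and using (3.11), we get
$$\frac{\theta_n(E_U)}{A_n}=\pm\prod_{i=1}^d\big(b_{n-i+1}b_{n-i+3}\cdots b_{n+i-1}\big)\ \big\langle\sigma_\lambda(V)\,T_{n-d}(V)\,T_{n+1+d}(\bar V)\big\rangle.\tag{4.3}$$

*Polynomiality and (i).* Regard the $b_j$ as indeterminates. Eq. (4.2) determines series $F_j\in1+s\mathbb Z[b][[s]]$ up to a common factor, and this factor does not affect the bracket. With the choice $F_{n-k}=1$, the coefficient of $s^l$ in each $F_j$ that occurs is homogeneous of degree $l$ in $b_{n-k+1},b_{n-k+2},\dots$.

So (4.3) is a fixed integer polynomial in these variables. Its degree is $d(d+1)/2+a\bar a-|\lambda|$, which is the value in (i). Once (ii) is proved, it cannot involve any $b_j$ with $j\ge n+k$.

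*Proof of (ii).* Let $F^*_j$ solve (4.2) for the sequence $b^*_j=b_{-j}$, and put $W_l(j)=[s^l]F_jF^*_{-j-l}$. Choose the common factor of the $F_j^*$ so that $W_l(0)=\delta_{l0}$. Expanding $[s^l]F_jF^*_{-j-l-1}$ by each of the two recursions gives
$$W_l(j+1)-W_l(j)=b_{j+l}W_{l-1}(j)-b_{j+1}W_{l-1}(j+2).$$
By induction on $l$, $W_l(j)=\delta_{l0}$ for all $j$.

Thus the unitriangular matrices $([s^{m-j}]F_j)_{j,m}$ and $([s^{i-m}]F^*_{-i})_{m,i}$ are inverse to each other. Jacobi's identity for complementary minors yields $T_{N,\mu}=(-1)^{|\mu|}T^*_{1-N,\mu^T}$. In the quotient ring we therefore have
$$T_{n-d}(V)\,T_{n+1+d}(\bar V)=T^*_{-n-d}(V)\,T^*_{-n+1+d}(\bar V).$$
This is (ii) for the bracket. The prefactor in (4.3) is visibly symmetric.

*Proof of (iii).* Return to (4.1). Each nonzero entry of $T_{N,\mu}$ is a polynomial in $N$ divided by
$$(N-i+\tfrac12)_{\mu_j-j+i}=(N-j+\tfrac12)_{\mu_j}\,\frac{(N-i+\frac12)_i}{(N-j+\frac12)_j}.$$
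The last ratio cancels in the determinant. So the denominator of $T_{N,\mu}$ divides $\prod_{(i,j)\in\mu}(N-\frac12+j-i)$.

Consider a contributing product $T_{n-d,\mu}T_{n+1+d,\nu}$. A box $(i,j)$ of the rectangle gives the factor $n-d-\frac12+j-i$, whether it lies in $\mu$ or in the rotated $\nu^T$. No box lies in both. Hence $n\pm(c-\frac12)$ occurs at most $\min(k-d,k+1-c)$ times. The prefactor in (4.3) contributes at most $\max(d+1-c,0)$ more, and the total is $k+1-c$. ∎

### 4.2. Integrality

Write $y=(1-t)/(1+t)$ and $\xi=t+t^{-1}-2=4y^2/(1-y^2)$. For $g\in\mathcal H(0)$, the function
$$\tilde g_r=g_r\Big/\prod_j(1-u_j^2)^{n-1}$$
is a polynomial of degree at most $n-1$ in each $\xi_j=\xi(u_j)$. Let $\mathcal L\subset\mathcal H(0)$ consist of the $g$ for which all $\tilde g_r$ have integer coefficients.

**Lemma 6.** *The sequence $\Phi_\alpha(0;\cdot)$ lies in $\mathcal L$.*

After division by $(1+y_1)(1+y_2)$, the weights $[y_1,y_2]$ and $2(y_1-y_2)$ become $1-t_2+t_1t_2$ and $t_2-t_1$. We claim that $\psi_n/\prod_i(1+y_i)^{n-1}$ has components in $\mathbb Z[t_1,\dots,t_{2n}]$.

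Encode link patterns as Dyck paths. The claim holds for the highest path by (3.3). Any other path $\pi$ has a valley, say at $i$. Then $e_i\pi$ is obtained by raising this valley, and all its other preimages under $e_i$ lie weakly above it. So the $e_i\pi$ component of (3.1) expresses the $\pi$ component through higher ones, by an exact division by $t_{i+1}-t_i$. The claim follows by induction.

Since $\beta=2-t$, each $\tilde\Phi_{\alpha,r}$ is an integer Laurent polynomial. It is invariant under each $t_j\to1/t_j$, and hence is an integer polynomial in the $\xi_j$. ∎

**Lemma 7.** *For all $U\subset\Omega$, we have $\Gamma_U\mathcal L\subset2^{-k^2}\mathcal L$.*

This is proved in Appendix B.

**Theorem 2.** *Eq. (1.1) holds for every partial pattern $\alpha$ on $2k$ points and all $n\ge k$. The polynomial $\mathcal P_\alpha$ has integer coefficients and degree at most $k(k+1)/2$. The polynomial $Q_\alpha\in\mathbb Z[n]$ is even, of degree $k(k+1)$. Finally,*
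$$2^{k(2k+1)}P_\infty(\alpha)\in\mathbb Z.$$

Write $\Phi_\alpha=\sum_Uc_UE_U$ at $x=0$. We first show that $2^{k^2}c_U$ is $p$-integral for each prime $p$.

Choose $n\ge k$ with $p\nmid A_n$. For $p=2$ this is possible because $A_n$ is odd at the Jacobsthal numbers $(2^e-(-1)^e)/3$ [16]. For odd $p$, take $n=p^e$ and use Legendre's formula. The lists $(3j+1)_{j<n}$ and $(n+j)_{j<n}$ have equal sums, and their residues modulo $p^i$ have equal sums for $i\le e$. Higher powers of $p$ exceed all their terms.

For this $n$, every $\theta_n(E_U)$ is $p$-integral by Lemma 5. For $p=2$, this uses that the $b_j$ have odd denominators. By (3.11),
$$\theta_n(\Gamma_{\Omega\setminus U}\Phi_\alpha)=\pm c_UA_n+\sum_{J\subsetneq U}\pm c_J\,\theta_n\big(E_{J\cup(\Omega\setminus U)}\big).$$
The left side lies in $2^{-k^2}\mathbb Z$ by Lemmas 6 and 7. Induction on $|U|$ proves the assertion.

Thus $\mathcal P_\alpha=\sum_U2^{k^2}c_U\,\mathcal E_U$ has integer coefficients. By Lemma 5(iii), $Q_\alpha$ is a polynomial. It has integer coefficients by Gauss's lemma, since the denominators of the $b_{n+j}$ are primitive. It is even by Lemma 5(ii) and $b_{-j}=b_j$.

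Cylinder probabilities of finite connectivity events converge to half-plane probabilities [7, Lemma 1.17]. Hence
$$P_\infty(\alpha)=2^{-k^2}\mathcal P_\alpha(27/4,\dots,27/4)\in2^{-k^2-k(k+1)}\mathbb Z .$$
This limit is positive. Indeed, a row of equal faces with one exception acts as a shifted $e_i$, so finitely many faces can force $\alpha$. Therefore $\deg Q_\alpha=k(k+1)$. ∎

### 4.3. Nested arches and optimality

Let $(\iota g)_r(u)=g_{r+1}(0,u)$. This maps $\mathcal H(0)$ for a window of $2k-2$ points into $\mathcal H(0)$ for a window of $2k$ points.

**Lemma 8.** *At $x=0$, we have $\Gamma_0\Phi_{\rho_k}=2^{1-2k}\,\iota\Phi_{\rho_{k-1}}$.*

Take the window $x=(y,0,\dots,0,y)$ with $y$ generic, and consider
$$g=\Gamma(y)\Phi_{\rho_k}(x;\cdot),\qquad\hat g_r(u)=\Phi_{\rho_{k-1},r+1}(0;y,u).$$
Lemma 1 gives $\hat g\in\mathcal H(x)$. For a generic window, $\Gamma(x_{2k})$ preserves $\mathcal H(x)$, by Theorem 1 and Lemma 4. Specializing (3.7) shows that $g\in\mathcal H(x)$ as well.

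Write $\propto$ for equality up to a factor depending only on $y$, $k$ and $r$. We claim that
$$\begin{aligned}
\Phi_{\rho_k,r+1}(y,0,\dots,0,y;\,y'',u)&\propto\textstyle\prod_j(u_j^2-y'^2)\ \Phi_{\rho_k,r}(-y'',0,\dots,0,y;u),\\
\Phi_{\rho_k,r+1}(-y'',0,\dots,0,y;\,y',u)&\propto\textstyle\prod_j(u_j^2-y''^2)\ \Phi_{\rho_k,r}(-y'',0,\dots,0,-y';u),\\
\Phi_{\rho_k,r}(-y'',0,\dots,0,-y';u)&\propto\textstyle\prod_j(u_j^2-y^2)\ \Phi_{\rho_{k-1},r}(0;u).
\end{aligned}$$

For the first line, place the pair $(-y'',y'')$ last. By (3.2) and cyclic covariance, its second point is joined to the first window point. The term $\mathsf o$ of $K$ leaves that window point unmatched, so does not contribute to $\rho_k$. The term $\mathsf c$ replaces it by the point carrying $-y''$.

The second line is the same argument at the other end of the window.

For the third, note that $\rho_k$ has no little arch within either half of the window. By (3.1), we may move $-y''$ and $-y'$ to the middle at the cost of a scalar. Since $(-y'')'=-y'$, Eq. (3.2) then applies.

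Now compute $g_{r+1}(v,u)$ by (3.7), and let $v\to y'$. The first term vanishes. In the second, the first relation above cancels the pole, and the other two give
$$g_{r+1}(y',u)\propto\prod_j(u_j^2-y''^2)^2\,\Phi_{\rho_{k-1},r}(0;u)\propto\hat g_{r+1}(y',u),$$
the last step being (3.5). Setting $u_r=y$ and using (3.5), we obtain $g_{r-1}\propto\hat g_{r-1}$. By (3.4), the factor does not depend on $r$.

It remains to find this factor as $y\to0$, which we do at $r=0$. By (3.3), $\hat g_0\to1$. By (3.7), $g_0\to16^{-k}\Phi_{\rho_k,1}(0;1)$.

We have $K(1)=2\mathsf o-\mathsf c$. The term $\mathsf o$ picks out a rotation of $\rho_{k+1}$, with weight $[0,u]^k[-u,0]^k=(1+u)^{2k}$. The term $\mathsf c$ is even in $u$, and vanishes at $u=-1$ by (3.2), since $[0,-1]=0$. So $\Phi_{\rho_k,1}(0;1)=2\cdot4^k$, and the factor tends to $2^{1-2k}$. ∎

**Theorem 3.** *For every $k\ge1$, the integer $2^{k(2k+1)}P_\infty(\rho_k)$ is odd. For $\alpha=\rho_k$, the last fraction in (1.1) is in lowest terms over $\mathbb Z[n]$.*

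Let $g\in\mathcal H(0)$ belong to the window of $2k-2$ points. As $v\to0$, the ratio $\Pi_{r+1}(v,u)/s(v)^{2k-1}$ for this window tends to $\Pi_r(u)$ for the window of $2k$ points. So by (3.6),
$$\big(s(v)-s(y)\big)(\Gamma(y)g)_{r+1}(v,u)\Big|_{v=0}=(\Gamma(y)\iota g)_r(u).$$
The proof of Theorem 1 shows that $\Gamma_lg$ is polynomial for $l\le2k-2$. Comparing coefficients gives $\Gamma_l\,\iota=-\iota\,\Gamma_{l-1}$ for $1\le l\le k-1$.

By Lemma 8 and induction on $k$,
$$\Gamma_\Omega\Phi_{\rho_k}=\pm2^{-1-3-\dots-(2k-1)}Z=\pm2^{-k^2}Z.$$
Hence $2^{k^2}c_\emptyset=\pm1$. By Lemma 5(i), the part of $\mathcal P_{\rho_k}$ of degree $k(k+1)/2$ is $\pm\mathcal E_\emptyset$. By (4.3), this is a single monomial with coefficient $\pm1$.

Put $L=2n$. Modulo 2,
$$4b_{n+j}=\frac{3\big(9(L+2j)^2-4\big)}{(L+2j)^2-1}\equiv\frac{L^2}{L^2-1}.$$
In $4^{k(k+1)/2}\mathcal P_{\rho_k}$, only the top monomial survives this reduction. Therefore, in $\mathbb Z[L]$,
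$$2^{k(k+1)}Q_{\rho_k}(L/2)\equiv L^{k(k+1)}\pmod 2.$$
The leading coefficient, which is $2^{k(2k+1)}P_\infty(\rho_k)$, is thus odd. The value at every odd $L$ is odd too, so $Q_{\rho_k}$ vanishes at no root of the denominator. ∎

## 5. Conclusion

All partial sums attached to a window of $2k$ points lie in one space of dimension $2^k$, whatever the size of the cylinder. This gave the sum rule (3.9) and the optimal formula (1.1). By [3], Theorems 2 and 3 also describe the link pattern of a uniformly random fully packed loop configuration.

Romik's cylinder conjecture is quoted in [8] with $4n^2-j^2$ in the denominator. Theorem 3 shows that this must be read as $4n^2-(2j-1)^2$.

Our sum rule leaves the window parameters free, but requires the others to come in reciprocal pairs. We have not treated odd perimeters, the punctured cylinder or strips, where the recursions are different.

## Appendix A. The cases $k=1,2$

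For $k=1$, put $X_i=D(x_i,u)$ and $Y_i=D(0,x_i,u)/w(x_i)$. For the pattern $\alpha$ with two unmatched points, (3.9) takes the form
$$\frac{\Phi_{\alpha,r}}{Z_n}=\frac{[x_1,x_2]}{2(x_1+x_2)}\cdot\frac{X_1Y_2/x_2-X_2Y_1/x_1}{X_1Y_2-X_2Y_1}.$$
Only $r=0,1$ need checking. Both sides vanish for $r=0$, and for $r=1$ both equal
$$\frac{[x_1,x_2](1-9u^2)}{2\big(1-u^2+x_1x_2(1-9u^2)\big)}.$$

In the homogeneous case, put $\Sigma=b_{n-1}+b_n+b_{n+1}$. Then
$$\begin{aligned}
2P_n\big((12)\big)&=b_n-6,\\
16P_n\big((14)(23)\big)&=b_{n-1}b_nb_{n+1}-6b_n\Sigma+114b_n-256,\\
16P_n\big((12)(34)\big)&=-2b_{n-1}b_nb_{n+1}+14b_n\Sigma-282b_n+608.
\end{aligned}$$
By Theorem 2, the first is fixed by $n=1,2$. The other two are fixed by $n=2,\dots,5$, where $A_nP_n$ equals $1,1,4,34$ and $1,2,10,94$ respectively. Setting all $b_j=27/4$ gives $3/8$, $59/2^{10}$ and $97/2^9$, in agreement with [7, 8].

## Appendix B. Bound on the powers of 2

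We prove Lemma 7. Set $x=0$, $y=(1-t)/(1+t)$ and $N=1-t+t^2$. Then $y'=-t/(2-t)$ and $y''=1/(2t-1)$. The corresponding values of $\xi$ are
$$\xi=\frac{(1-t)^2}t,\qquad\xi'=\frac{t^2}{1-t},\qquad\xi''=\frac1{t(t-1)}.$$
We have $1-y^2=4/(\xi+4)$ and $B=(1-y^2)(1-2\xi)$, and also
$$s=\frac{\xi}{(\xi+4)(1-2\xi)^2},\qquad(\xi+4)(\xi''+4)=-\frac{(1-2\xi')^2}{\xi'}.$$
With these substitutions, (3.7) becomes
$$(\Gamma(y)\tilde g)_r=\frac{s^k}{2N}\Big(t(2-t)\Theta(t)+(2t-1)\Theta(1/t)\Big),\tag{B.1}$$
where
$$\Theta(t)=\xi'^k\,\tilde g_{r+1}(\xi',\xi_1,\dots,\xi_r)\prod_j\frac{\xi'-\xi_j}{\xi'(\xi_j-\xi)(\xi_j-\xi'')}.$$

Introduce
$$\omega=\frac{t^2(1-t)^2}{N^3}=\frac{4s}{1+27s},\qquad4-27\omega=\frac{(1+t)^2(2-t)^2(2t-1)^2}{N^3}.$$
Define operators $\delta_l$ by
$$\sum_l\omega^l\,\delta_l=2^{2k-1}(1+27s)^{1-k}\,\Gamma(y).\tag{B.2}$$
Applied to $\tilde g$, the right side is the bracket of (B.1) multiplied by $\omega^k/\big(N(4-27\omega)\big)$. For $l<k$, the $\delta_l$ are rational combinations of $\Gamma_0,\dots,\Gamma_l$. So they preserve $\mathcal H(0)$, anticommute, and square to zero. We claim that they preserve $\mathcal L$.

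Let $R=\mathbb Z[\xi_1^{\pm1},\dots,\xi_r^{\pm1}]$ and $\Lambda=R((1-t))$. As $\omega=(1-t)^2+\cdots$, we have
$$\Lambda=R((\omega))\oplus t\,R((\omega)).$$
The first summand is the set of invariants of $t\to1/t$. Consequently $f(1/t)-f(t)\in(1+t)\Lambda$ for every $f\in\Lambda$.

If $\tilde g_{r+1}$ is replaced by any integer polynomial of degree at most $n$ in $\xi'$, then $\Theta$ lies in $\Lambda$. Its pole at $t=1$ has order at most $k+n-r=2k$.

Let $g\in\mathcal L$. The point $u=1/3$ is $\xi=1/2$, so (3.4) gives
$$C:=2^n\,\tilde g_{r+1}(\tfrac12,\xi_1,\dots,\xi_r)=4^k\prod_j(\xi_j+4)\,\tilde g_r\in4^kR.$$
By Gauss's lemma, $\tilde g_{r+1}=C\xi'^n+(1-2\xi')\,g^\circ$ for an integer polynomial $g^\circ$. We treat the two summands separately.

The first contributes to (B.2) an element of $4^kR[[\omega]]/(4-27\omega)$. Its coefficient of $\omega^l$ lies in $4^{k-1-l}R$, which is contained in $R$ for $l<k$.

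For the second, let $\Theta^\circ$ be built from $g^\circ$. Since $1-2\xi'=(1-2t)(1+t)/(1-t)$, the bracket of (B.1) equals
$$\frac{(1+t)(2-t)(2t-1)}{1-t}\Big(t^{-1}\Theta^\circ(1/t)-t\,\Theta^\circ(t)\Big).$$
This lies in $(1+t)^2\Lambda=(4-27\omega)\Lambda$. The contribution to (B.2) is therefore an invariant element of $\Lambda$, and all its coefficients in $\omega$ lie in $R$. This proves the claim.

Finally, (B.2) reads
$$\Gamma(y)=\sum_j2^{1-2k+2j}\,s^j(1+27s)^{k-1-j}\,\delta_j .$$
So each $\Gamma_l$ with $l<k$ is an integer combination of the operators $2^{1-2k+2j}\delta_j$ with $j<k$. In a nonzero product each $\delta_j$ occurs at most once. The total denominator thus divides $2^{1+3+\dots+(2k-1)}=2^{k^2}$. ∎
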